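\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\II}{\mathrm{II}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\osc}{osc}

\title{\bf Sharp Lipschitz estimates in optimal transport metrics
for a wave system modeling nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

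\begin{document}
\maketitle

\begin{abstract}
We study how conservative solutions of a variational wave system for
nematic liquid crystals depend on their initial data. Cai, Chen and Shen
showed that the flow is Lipschitz in a Finsler type transport metric. Their
proof gives a constant that grows at least exponentially in time. We show
that for energy at most $E$ and times up to $T$ the constant is bounded by
$\exp\big(C\sqrt{(1+E)(1+T)}\big)$, and that the order of this exponent is
optimal. The bound holds for their metric, up to a factor determined by its
weights, and for new metrics $d_p$, $1\le p\le2$, defined on all finite
energy states. The metric $d_2$ induces the topology of the energy space,
and it shows that the solution map is Lipschitz from $H^1\times L^2$ to
$L^2$ on sets of bounded energy. The upper bounds need no generic
regularity theorem, and they hold for every compact target manifold and
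every smooth positive wave speed.
\end{abstract}

\section{Introduction}

This paper concerns the stability of solutions to the wave system
\begin{equation}\label{lc}
\partial_{tt}n_i-\partial_x(c^2\partial_xn_i)
=\big(-|\n_t|^2+(2c^2-\zeta_i)|\n_x|^2\big)n_i,\qquad i=1,2,3,
\end{equation}
for a unit vector $\n=(n_1,n_2,n_3)(t,x)$, $x\in\R$. Here
\[
c^2=\alpha+(\gamma-\alpha)n_1^2,\qquad \zeta_1=\gamma>0,\qquad
\zeta_2=\zeta_3=\alpha>0 .
\]
The system describes plane orientation waves in a nematic liquid crystal
without viscosity, when the splay and twist constants in the Oseen--Frank
energy both equal $\alpha$ and the bend constant is $\gamma$. Planar fields
$\n=(\cos\vartheta,\sin\vartheta,0)$ solve \eqref{lc} when
\begin{equation}\label{vw}
\vartheta_{tt}-c\,(c\,\vartheta_x)_x=0 .
\end{equation}

Smooth solutions of \eqref{vw} can form cusps \cite{GHZ}. Conservative
solutions were constructed by Bressan and Zheng \cite{BZ}, extended to data
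with concentrated energy by Holden and Raynaud \cite{HR}, and shown to be
unique in \cite{BCZ}. Bressan and Chen \cite{BC} found a Finsler type
transport metric in which the flow is Lipschitz. Their method was extended
to more general scalar equations in \cite{CCS0} and to \eqref{lc} in
\cite{CCS}; see \cite{CHS} for related metrics for the Euler equations.
Existence for systems was studied in \cite{ZZ10,CZZ}, and in \cite{ZZ12}
for unequal splay and twist constants. The latter system has two wave
speeds and is not treated here.

\subsection{Existing well-posedness results}

Set $\bR=\n_t+c\n_x$ and $\bS=\n_t-c\n_x$. For a unit vector field, the
condition $\n\in H^1$ is understood up to a constant vector.

\begin{Theorem}[Existence and uniqueness \cite{CZZ,CCD}]\label{old1}
Let $\alpha\ne\gamma$. For data in $H^1\times L^2$, system \eqref{lc} has
exactly one global weak solution that is conservative. This means that
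there are weakly continuous families of positive measures $\mu_-^t,\mu_+^t$
with absolutely continuous parts $|\bR|^2dx$, $|\bS|^2dx$, whose sum has
constant mass, which satisfy the balance laws \eqref{bal} below, and whose
singular parts lie in $\{n_1=0,\pm1\}$ for a.e.\ $t$.
\end{Theorem}

\begin{Theorem}[{Lipschitz metric \cite[Theorem 1.3]{CCS}}]\label{old2}
Let $\alpha\neq\gamma$. There is a geodesic distance $d$, built from paths
of energy at most $E$ and from weights $\kappa_0,\dots,\kappa_5>0$, such
that conservative solutions satisfy
\[
d\big((\n,\n_t)(t),(\hat\n,\hat\n_t)(t)\big)\le C(E,T)\,
d\big((\n,\n_t)(0),(\hat\n,\hat\n_t)(0)\big),\qquad 0\le t\le T .
\]
\end{Theorem}

As in \cite{BC}, the constant comes from a Gr\"onwall inequality and is at
least exponential in $T$. By \cite[Propositions 5.1, 5.2]{CCS}, $d$ is
bounded by the norm of $(H^1\cap W^{1,1})\times(L^2\cap L^1)$ and dominates
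$\|\n-\hat\n\|_{L^1}$. The second fact shows that $d$ cannot be bounded by
the norm of the energy space $H^1\times L^2$.

\subsection{Main results}

We work in a more general setting. Let $M\subset\R^m$ be a compact smooth
submanifold without boundary, or let $M=\R^m$. Let $c:M\to[c_0,c_1]$,
$c_0>0$, be smooth with bounded derivatives. Write $\g=\nabla c/(2c)$, a
tangent vector field, and let $\II$ be the second fundamental form of $M$.
The action $\iint(|\n_t|^2-c^2(\n)|\n_x|^2)\,dx\,dt$ leads to
\begin{equation}\label{gen}
\n_{tt}-(c^2\n_x)_x=\II(\bR,\bS)-\tfrac12|\bR-\bS|^2\g .
\end{equation}
System \eqref{lc} is the case $M=\mathbb S^2$, where
$\II(\bR,\bS)=-(\bR\cdot\bS)\n$ and $g_i=(\zeta_i-c^2)n_i/(2c^2)$.
Equation \eqref{vw} is the case $M=\R$.

Following \cite{HR}, a \emph{state} is a quadruple
$u=(\n,\bv,\mu_-,\mu_+)$. Here $\n:\R\to M$ has $\n_x\in L^2$, the velocity
$\bv\in L^2$ is tangent to $M$ at $\n$, and $\mu_\mp$ are finite positive
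measures with absolutely continuous parts $|\bv\pm c\n_x|^2dx$. The energy
is $\E(u)=\mu_-(\R)+\mu_+(\R)$. A state is \emph{regular} if both measures
are absolutely continuous, and it is then identified with $(\n,\bv)$.

Section 3 constructs the conservative flow $\Phi_t$ of \eqref{gen} on the
set of states. For \eqref{lc} it gives the solutions of Theorem \ref{old1}.
Throughout, $C$ denotes constants depending only on $M$ and $c$, and
\begin{gather*}
\Theta=\sqrt{(1+E)(1+T)},\\
\delta_p(u,\hat u)=\|\n-\hat\n\|_{H^1}+\|\bv-\hat\bv\|_{L^2}
+\|\n-\hat\n\|_{W^{1,p}}+\|\bv-\hat\bv\|_{L^p}.
\end{gather*}
Thus $\delta_2$ is equivalent to the $H^1\times L^2$ distance.

\begin{Theorem}\label{main}
Let $1\le p\le 2$. The function $d_p$ of Definition \ref{defd}, which
involves neither $E$ nor $T$, is a metric on the set of all states. Let
$u,\hat u$ have energy at most $E$, and let $|t|\le T$.
\begin{itemize}
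\item[(i)] We have
\begin{equation}\label{lip}
d_p(\Phi_tu,\Phi_t\hat u)\le e^{C\sqrt{(1+E)(1+T)}}\,d_p(u,\hat u).
\end{equation}
\item[(ii)] On regular states, $d_2$ and $\delta_2$ define the same
topology. If $u,\hat u$ are regular, the corresponding solutions satisfy
\begin{equation}\label{L2}
\|\n(t)-\hat\n(t)\|_{L^2}\le e^{C\Theta}\,\delta_2(u,\hat u).
\end{equation}
\end{itemize}
\end{Theorem}

When $\delta_2\le1$, interpolating \eqref{L2} with the energy bound gives
\[
\|\n(t)-\hat\n(t)\|_{L^\infty}\le e^{C\Theta}\delta_2^{1/2},\qquad
\|\n(t)-\hat\n(t)\|_{H^s}\le e^{C\Theta}\delta_2^{1-s}\quad(0\le s<1).
\]
The gain in \eqref{lip} does not come from the change of metric.

\begin{Corollary}\label{cor}
For any positive weights $\kappa_j$, Theorem \ref{old2} holds with
\[
C(E,T)=\frac{\max_j\kappa_j}{\min_j\kappa_j}\;e^{C\Theta}.
\]
\end{Corollary}

The order of the exponent cannot be lowered.

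\begin{Theorem}\label{sharp}
Consider \eqref{lc} with any $\alpha,\gamma>0$. There are $\nu_0,K_0>0$
with the following property. If $E,T\ge1$ and $ET\ge K_0$, there are smooth
regular states $u\neq\hat u$ of energy at most $E$, equal to
$(\mathbf e_1,0)$ outside a compact set and with $\delta_1(u,\hat u)$
arbitrarily small, such that for all $1\le p\le2$
\[
\|\n(T)-\hat\n(T)\|_{L^p}\ge e^{\nu_0\sqrt{ET}}\delta_p(u,\hat u),\qquad
d_p(\Phi_Tu,\Phi_T\hat u)\ge e^{\nu_0\sqrt{ET}}d_p(u,\hat u).
\]
\end{Theorem}

In this range, the logarithms of the best constants in \eqref{lip} and
\eqref{L2} are therefore comparable to $\sqrt{ET}$. The first inequality
also shows that, for fixed $E\ge1$, the order $\sqrt T$ is unavoidable for
every distance that dominates the $L^1$ distance and is dominated by
$\delta_1$.

The paper has six sections. Section 2 explains the method. Section 3
constructs the flow. In Section 4 we estimate tangent vectors and prove
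Corollary \ref{cor}. In Section 5 we define $d_p$, compare it with other
distances and prove Theorem \ref{main}. Section 6 proves Theorem
\ref{sharp}. A fixed point argument is left to the appendix.

\section{Basic setup and main ideas}

For a smooth solution, \eqref{gen} gives
\[
\bR_t-c\bR_x=(\g\cdot\bR)(\bR-\bS)-\tfrac12|\bR-\bS|^2\g+\II(\bR,\bS),
\]
and the same formula with $\bR,\bS$ exchanged for $\bS_t+c\bS_x$. Hence
$\mu_-=|\bR|^2dx$ and $\mu_+=|\bS|^2dx$ satisfy
\begin{equation}\label{bal}
\partial_t\mu_\mp\mp\partial_x(c\mu_\mp)
=\pm\big[(\g\cdot\bS)|\bR|^2-(\g\cdot\bR)|\bS|^2\big].
\end{equation}
By conservation of momentum there is a potential $k$ with
$k_t+ck_x=|\bR|^2$ and $k_t-ck_x=|\bS|^2$. As in \cite{BZ}, take
characteristic coordinates $X,Y$, so that
\begin{equation}\label{xeq}
x_X=c\,t_X,\qquad x_Y=-c\,t_Y .
\end{equation}
Our unknown is $Z=(t,\n,k)$. It satisfies $Z_X=t_X(1,\bR,|\bR|^2)$ and
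$Z_Y=t_Y(1,\bS,|\bS|^2)$.

For $A=(A_0,A',A_1)$ and $B=(B_0,B',B_1)$ in $\R\times\R^m\times\R$, put
\begin{gather*}
\langle A,B\rangle=A'\cdot B'-\tfrac12(A_0B_1+A_1B_0),\\
\K=\{A\ne0:\ A_0,A_1\ge0,\ |A'|^2=A_0A_1\}.
\end{gather*}
Then $Z_X,Z_Y\in\K$. Cross differentiation of \eqref{xeq} and the equation
for $\bR$ give
\begin{equation}\label{Z}
Z_{XY}=-(\g\cdot\n_X)Z_Y-(\g\cdot\n_Y)Z_X+(0,\mathbf F,0),
\qquad \mathbf F=\langle Z_X,Z_Y\rangle\g+\II(\n_X,\n_Y).
\end{equation}
An equivalent form is
\begin{equation}\label{div}
(cZ_X)_Y+(cZ_Y)_X=(0,2c\mathbf F,0).
\end{equation}

For the scalar equation, the potential $k$ and this bilinear system are due
to Holden and Raynaud \cite{HR}. Geometrically, \eqref{Z} with
$Z_X,Z_Y\in\K$ describes a relativistic string in the Lorentzian metric
$c(\n)(|d\n|^2-dt\,dk)$. It is known in string theory that the light-cone
gauge in such metrics produces a field dependent wave speed \cite{MTT}.
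This interpretation suggests the first two ideas below, although the proofs
do not use it.

\paragraph{1.} The single function $\sigma=t+k$ controls all interactions.
On $\K$ we have $|Z_X|\le\sigma_X$ and $|Z_Y|\le\sigma_Y$. Hence \eqref{Z}
implies, with $C_*=C_*(M,c)$,
\begin{equation}\label{har}
|Z_{XY}|+|\sigma_{XY}|\le C_*\sigma_X\sigma_Y,\qquad
\sigma_X(X,Y')\le e^{C_*|\sigma(X,Y')-\sigma(X,Y)|}\sigma_X(X,Y),
\end{equation}
and likewise for $\sigma_Y$. One weight $e^{-\kappa\sigma}$ will replace
the two interaction potentials and the hierarchy of weights in
\cite{BC,CCS}. It gives the Lipschitz constant $e^{C(T+E)}$.

\paragraph{2.} The cone $\K$ and equations \eqref{xeq}, \eqref{Z} are
invariant under the boost
\begin{equation}\label{boost}
(x,t,\n,k)\mapsto(\lambda x,\lambda t,\n,k/\lambda),\qquad\lambda>0 .
\end{equation}
This replaces $T+E$ by $\lambda T+E/\lambda$, and optimizing in $\lambda$
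gives $\sqrt{ET}$. For this step it is essential that the exponent obtained
first is a \emph{sum} of a multiple of $T$ and a multiple of $E$.

\paragraph{3.} We differentiate solutions with respect to a parameter only
at fixed $(X,Y)$. This is possible for data of finite energy, so no
approximation by piecewise smooth solutions is needed.

\paragraph{4.} For the lower bound we use a static director field that
winds about $\sqrt{ET}$ times around a meridian, on an interval of length
comparable to $T$. It has energy of order $E$ and is unstable at a rate of
order $\sqrt{E/T}$.

\section{Conservative solutions in transformed coordinates}

This section adapts the construction of \cite{BZ,HR,CZZ} to \eqref{gen}.

\subsection{The semilinear system}

Let $\W$ be the space of continuous $f$ on $\R^2$ with
$f_X,f_Y,f_{XY}\in L^\infty_{\rm loc}$. Its topology is given by the sup
norms of these four functions on rectangles. We choose $f_X$ locally
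Lipschitz in $Y$ for a.e.\ $X$, and symmetrically for $f_Y$.

A \emph{Cauchy curve} $\Lambda$ is a curve $(X(s),Y(s))$ with $X-Y=s$,
where $X$ is nondecreasing, $Y$ is nonincreasing, and both map $\R$ onto
$\R$. All but countably many vertical lines meet it in a single point
$(X,Y_\Lambda(X))$. We put $\int_\Lambda U\,dX=\int_\R U(X,Y_\Lambda(X))\,dX$
and define $\int_\Lambda W\,|dY|$ symmetrically. For $f\in\W$ we have
$df=f_XdX+f_YdY$ along $\Lambda$, as one sees by approximating $f_{XY}$ in
$L^1_{\rm loc}$ by smooth functions.

Suppose $f$ is continuous, nondecreasing in each variable, and maps every
horizontal and vertical line onto $\R$. Then the boundary of $\{f\ge0\}$ is
a Cauchy curve. Indeed, it consists of the first zeros of $f$ on the lines
$X-Y=s$. Their coordinates are monotone in $s$, and the last assumption
prevents either coordinate from staying bounded as $s\to\pm\infty$.

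\begin{Lemma}\label{cauchy}
Let $\Lambda$ be a Cauchy curve. Let
$Z^*=Z^*(0,0)+\int_0^XA+\int_0^YB$, where $A,B\in L^\infty_{\rm loc}(\R)$
take values in $\K$. Assume that on $\Lambda$ we have $\n^*\in M$, and that
$A',B'$ are tangent to $M$ at $\n^*$ there. Then \eqref{Z} has a unique
solution $Z\in\W$ with $\n\in M$ and $(Z,Z_X,Z_Y)=(Z^*,A,B)$ on $\Lambda$.
It satisfies $Z_X,Z_Y\in\K$ a.e. Uniqueness also holds on each rectangle
with two opposite corners on $\Lambda$. If $\Lambda$ is fixed and $Z^*$ is
a $C^1$ function of a parameter with values in $\W$, then so is $Z$.
\end{Lemma}

The proof is in Appendix \ref{app}.

\begin{Definition}
A {\bf sheet} is a solution $(x,Z)\in\W$ of \eqref{xeq}, \eqref{Z} with
$\n\in M$ and $Z_X,Z_Y\in\K$ a.e., such that $k$ is bounded and $t$ maps
every horizontal and vertical line onto $\R$. We denote by $\Lambda_\tau$
the Cauchy curve bounding $\{t\ge\tau\}$.
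\end{Definition}

Sheets have the following four properties.

\paragraph{(a) The map to the $(t,x)$ plane.} The functions $t$ and $x$ are
monotone in each variable. So $|t|\to\infty$ at infinity in the quadrants
$XY\ge0$, and $|x|\to\infty$ in the other two. Thus $(X,Y)\mapsto(t,x)$ is
proper. If two points have the same image, then by monotonicity $t$ or $x$
is constant on the rectangle they span. By \eqref{xeq} and the definition
of $\K$, all of $t,x,\n$ are constant there.

\paragraph{(b) Time slices.} A change of variables on each vertical or
horizontal line gives
\begin{equation}\label{coarea}
\int\! d\tau\!\int_{\Lambda_\tau}U\,dX+W|dY|=\iint(Ut_Y+Wt_X)\,dX\,dY .
\end{equation}
For a.e.\ $X$, the point $Y_{\Lambda_\tau}(X)$ is the lower end of the
interval $\{Y:t(X,Y)=\tau\}$. This lower end is left continuous in $\tau$,
and its right limit is the upper end. Almost everywhere on $\{t=\tau\}$ we
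have $t_X=t_Y=0$, hence $\n_X=\n_Y=0$ and $Z_{XY}=0$. So $x,\n,Z_X$ are
constant on that interval for a.e.\ $X$. The symmetric statements hold on
horizontal lines.

\paragraph{(c) Energy.} By \eqref{div} there is a function $j$ with
$j_X=ck_X\ge0$ and $j_Y=-ck_Y\le0$. Along every Cauchy curve it increases
from $\inf j$ to $\sup j$. Hence
\begin{equation}\label{en}
\E:=\int_{\Lambda}2ck_X\,dX+2ck_Y|dY|=2\osc j
\end{equation}
does not depend on $\Lambda$. Joining two points by a horizontal and a
vertical segment, we get $\osc j\le2c_1\osc k<\infty$ and
\begin{equation}\label{osc}
\osc k\le \E/c_0 .
\end{equation}

\paragraph{(d) The state at time $\tau$.} On $\Lambda_\tau$ we have
$dx=2ct_X\,dX=2ct_Y|dY|$. The function $x$ maps the set where $dx/ds>0$
injectively onto a set of full measure in $\R$. There we put
$\bR=\n_X/t_X$ and $\bS=\n_Y/t_Y$. The rest of $\Lambda_\tau$ has a null
image, and $\n_XdX=\n_YdY=0$ on it. The push-forwards under $x$ therefore
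have the form
\begin{equation}\label{push}
x_\#(2cZ_X\,dX)=(dx,\bR\,dx,\mu_-),\qquad
x_\#(2cZ_Y|dY|)=(dx,\bS\,dx,\mu_+),
\end{equation}
where $\mu_-,\mu_+$ have absolutely continuous parts $|\bR|^2dx$,
$|\bS|^2dx$. Also $d\n=(\bR-\bS)\,dx/(2c)$. With $\bv=(\bR+\bS)/2$ we
obtain a state $u(\tau)$ of energy $\E$. By (b), any other Cauchy curve in
$\{t=\tau\}$ gives the same state, and the measures \eqref{push} are weakly
continuous in $\tau$.

\subsection{The flow}

\begin{Lemma}\label{flow}
Every state is $u(0)$ for some sheet. Two sheets with the same $u(0)$ have
the same $u(\tau)$ for all $\tau$.
\end{Lemma}

\begin{proof}
Given a state, let $\xi(X)$ be nondecreasing and $\eta(Y)$ nonincreasing,
with $\xi_\#dX=dx+\mu_-$ and $\eta_\#dY=dx+\mu_+$. These functions are
$1$-Lipschitz, onto $\R$, and unique up to a translation of their
arguments. Let $\Lambda$ bound $\{\xi(X)\ge\eta(Y)\}$. On $\Lambda$
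prescribe $t=0$, $x=\xi(X)=\eta(Y)$, $\n=\n(x)$ and
\begin{equation}\label{data}
2cZ_X=\big(\xi',\bR(\xi)\xi',1-\xi'\big),\qquad
2cZ_Y=\big(|\eta'|,\bS(\eta)|\eta'|,1-|\eta'|\big).
\end{equation}
These vectors lie in $\K$, because $\xi'=(1+|\bR(\xi)|^2)^{-1}$ a.e.\ on
$\{\xi'>0\}$, and similarly for $\eta$. They are compatible with $dt=0$ and
$d\n=\n_xdx$, and they determine $k$ on $\Lambda$ up to a constant.

Lemma \ref{cauchy} gives $Z$, and \eqref{div} allows us to integrate
\eqref{xeq}. The argument in (c) shows that $k$ is bounded. Integrating
\eqref{xeq} vertically and horizontally from a point to $\Lambda$ gives
\begin{equation}\label{txi}
2c_0|t(X,Y)|\le|\xi(X)-\eta(Y)|\le2c_1|t(X,Y)| .
\end{equation}
Thus we have a sheet. By (d), its state at time $0$ is the given one.

Now take any sheet with this state. Introduce new labels by
$d\tilde X=2c\sigma_X|_{\Lambda_0}dX$ and
$d\tilde Y=2c\sigma_Y|_{\Lambda_0}dY$. These maps are locally Lipschitz
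with a.e.\ positive derivative, so their inverses are locally absolutely
continuous. They are onto $\R$, since their increments dominate those of
$x$. By \eqref{har} the relabeled functions belong to $\W$. Since \eqref{Z}
is bilinear, they form a sheet with the same states.

After this relabeling, $2c\sigma_X=2c\sigma_Y=1$ on $\Lambda_0$. By
\eqref{push}, after a translation of the labels, we have $x=\xi(X)=\eta(Y)$
and \eqref{data} on $\Lambda_0$. Then \eqref{txi} holds, so
$\Lambda_0=\Lambda$. By Lemma \ref{cauchy} the sheet is the one constructed
above, up to a constant in $k$.
\end{proof}

We define $\Phi_\tau u(0)=u(\tau)$. Adding a constant to $t$ preserves
sheets, so $\Phi_\tau$ is a group. It conserves $\E$.

\begin{Remark}\label{labels}\rm
For a regular state, other labels are available. Let $\omega\ge1$ be
locally integrable, with $(|\bR|^2+|\bS|^2)/\omega$ bounded. The same
existence proof applies to the data
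\[
X=-Y=\int_0^x\omega,\qquad 2c\omega Z_X=(1,\bR,|\bR|^2),\qquad
2c\omega Z_Y=(1,\bS,|\bS|^2).
\]
By \eqref{txi}, $\Lambda_0$ is then the line $X+Y=0$.
\end{Remark}

\begin{Proposition}\label{weak}
Let $\Phi_tu=(\n(t),\bv(t),\mu_-^t,\mu_+^t)$. Then $\n$ is continuous in
$(t,x)$, $\n_t=\bv$, and \eqref{gen}, \eqref{bal} hold in distributions.
For the system and data of Theorem \ref{old1}, $\n$ is the solution of that
theorem.
\end{Proposition}

\begin{proof}
Continuity follows from (a). The fibers of $(X,Y)\mapsto(t,x)$ are
connected, and almost all are finite by the area formula. So almost all are
points, and $dx\,dt=2ct_Xt_Y\,dX\,dY$. For a test function $\varphi(t,x)$
we have $\varphi_X=t_X(\varphi_t+c\varphi_x)$ and
$\varphi_Y=t_Y(\varphi_t-c\varphi_x)$. Using \eqref{Z}, \eqref{div} and
\eqref{coarea}, we get
\begin{align*}
\iint\n\varphi_t\,dx\,dt&=\iint c\,\n(t_X\varphi_Y+t_Y\varphi_X)
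=-\iint c\varphi\,(t_X\n_Y+t_Y\n_X),\\
\iint(\bv\varphi_t-c^2\n_x\varphi_x)\,dx\,dt
&=\iint c(\n_X\varphi_Y+\n_Y\varphi_X)=-\iint2c\varphi\,\mathbf F,\\
\iint(\varphi_t-c\varphi_x)\,d\mu_-^t\,dt&=\iint2ck_X\varphi_Y
=-\iint2c\varphi\,\g\cdot(k_X\n_Y-k_Y\n_X),
\end{align*}
where the unmarked integrals are in $dX\,dY$.

On $\{t_X=0\}$ we have $\n_X=0$, hence $\n_{XY}=0$ a.e., and \eqref{Z}
gives $k_Xt_Y\g=0$. Since $\n_Y=0$ where $t_Y=0$, the three last integrands
vanish a.e.\ on $\{t_X=0\}$. By symmetry they vanish a.e.\ on $\{t_Y=0\}$.
Changing variables on $\{t_Xt_Y>0\}$ gives $\n_t=\bv$, \eqref{gen} and the
first law in \eqref{bal}. The second is symmetric.

For \eqref{lc}, put $\mathsf p=2c\sigma_X$, $h_1=t_X/\sigma_X$,
$\mathbf L=\n_X/\sigma_X$, and define $\mathsf q,h_2,\mathbf m$ in the same
way from $Z_Y$. Then \eqref{Z} becomes
\begin{gather*}
\mathsf p_Y=\frac{\mathsf{pq}}{2c}\,\g\cdot(\mathbf m-\mathbf L),\qquad
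\partial_Yh_1=\frac{\mathsf q}{2c}(\g\cdot\mathbf L)(h_1-h_2),\\
\mathbf L_Y=\frac{\mathsf q}{2c}\Big[(\g\cdot\mathbf L)(\mathbf L-\mathbf m)
+(\mathbf L\cdot\mathbf m)(\g-\n)-\tfrac12(h_1+h_2-2h_1h_2)\g\Big],
\end{gather*}
together with the symmetric equations. This is the semilinear system of
\cite{CZZ}, and \eqref{data} are its boundary data up to the choice of
labels. Its solution parametrizes the graph of the conservative solution
\cite{CZZ,CCD}; see also \cite[Lemma 4.1]{CCS}.
\end{proof}

\section{The norm of tangent vectors}

\begin{Definition}
A {\bf path} is a $C^1$ map $\theta\mapsto(x^\theta,Z^\theta)\in\W$,
$\theta\in[0,1]$, whose values are sheets of uniformly bounded energy.
Writing a dot for $\partial_\theta$, we put
\[
V=(\dot x,\dot t,\dot\n),\qquad a=|V|+\frac{|\dot Z_X|}{\sigma_X},\qquad
b=|V|+\frac{|\dot Z_Y|}{\sigma_Y}.
\]
For each $\theta$, the norm of the tangent vector at time $\tau$ is
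\begin{equation}\label{norm}
\N_p(\tau)=\Big(\int_{\Lambda_\tau}a^p\sigma_X\,dX+b^p\sigma_Y|dY|\Big)^{1/p}
\in[0,\infty].
\end{equation}
\end{Definition}

By \eqref{push}, the term $|V|$ is the cost of moving the measures
$dx+\mu_\mp$. The other terms are relative changes in the measures that are
moved. For $p=1$ these are essentially the quantities used in
\cite{BC,CCS}. For $p=2$ the combination resembles the
Hellinger--Kantorovich metric \cite{LMS}.

\subsection{The main estimate}

\begin{Theorem}\label{tangent}
Let $1\le p\le2$ and $|\tau|\le T$. At each $\theta$ where the energy is at
most $E$,
\[
\N_p(\tau)\le e^{C\Theta}\N_p(0).
\]
\end{Theorem}

\begin{proof}
{\bf Step 1.} The right side of \eqref{Z} is bilinear in $(Z_X,Z_Y)$, with
coefficients depending only on $\n$. Differentiating \eqref{Z} and
\eqref{xeq} in $\theta$ therefore gives
\[
|\dot Z_{XY}|\le C(a+b)\sigma_X\sigma_Y,\qquad
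|V_X|\le Ca\,\sigma_X,\qquad |V_Y|\le Cb\,\sigma_Y .
\]
Together with \eqref{har}, this yields
\begin{equation}\label{ab}
|a_Y|\le C(a+b)\sigma_Y,\qquad |b_X|\le C(a+b)\sigma_X .
\end{equation}

{\bf Step 2.} Since $\sigma_X,\sigma_Y$ need not be bounded below, we
truncate the power. Let $\psi(r)=r\min(r,N)^{p-1}$ and
\[
P=\psi(a)\sigma_X,\qquad Q=\psi(b)\sigma_Y .
\]
These functions are locally bounded. We have
$\psi'(r)s\le p\,\psi(\max(r,s))$ for $r,s\ge0$. So \eqref{ab} and
\eqref{har} give
\[
|P_Y|+|Q_X|\le\kappa\big(\psi(a)+\psi(b)\big)\sigma_X\sigma_Y
=\kappa\,(P\sigma_Y+Q\sigma_X),
\]
where $\kappa$ depends only on $M$ and $c$. Consequently
\begin{equation}\label{mono}
(e^{-\kappa\sigma}P)_Y+(e^{-\kappa\sigma}Q)_X\le0,\qquad
(e^{\kappa\sigma}P)_Y+(e^{\kappa\sigma}Q)_X\ge0 .
\end{equation}

{\bf Step 3.} Let $\tau>0$. Integrate the first inequality over the bounded
set $\{0\le t<\tau\}\cap\{X,Y<L\}$, using Fubini's theorem on each term.
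The contributions of $X=L$ and $Y=L$ are nonnegative. Hence
\[
\int_{\Lambda_\tau\cap\{X,Y<L\}}e^{-\kappa\sigma}(P\,dX+Q|dY|)
\le\int_{\Lambda_0}e^{-\kappa\sigma}(P\,dX+Q|dY|).
\]
For $\tau<0$, use the second inequality on
$\{\tau\le t<0\}\cap\{X,Y>-L\}$. By \eqref{osc}, the oscillation of
$\sigma$ on $\Lambda_0\cup\Lambda_\tau$ is at most $T+E/c_0$. Letting
$L,N\to\infty$, we obtain
\begin{equation}\label{sum}
\N_p(\tau)\le e^{C(T+E)}\N_p(0).
\end{equation}

{\bf Step 4.} Apply \eqref{boost} to the whole path. The result is a path.
Its energy is divided by $\lambda$, and the curve $\Lambda_\tau$ now
corresponds to time $\lambda\tau$. Let $\ell=\max(\lambda,1/\lambda)$. The
densities $\sigma_X,\sigma_Y$ change by a factor between $\ell^{-1}$ and
$\ell$, and $a,b$ by a factor between $\ell^{-2}$ and $\ell^2$. So
\eqref{sum} for the new path gives
\[
\N_p(\tau)\le\ell^6e^{C(\lambda T+E/\lambda)}\N_p(0).
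\]
Choose $\lambda=\sqrt{(1+E)/(1+T)}$. Then $\lambda T$, $E/\lambda$ and
$\ell$ are all at most $\Theta$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

In \cite[Section 4.2]{CCS} the norm defining $d$ is written as
\[
\sum_{j=0}^5\kappa_j\int_{\Lambda_\tau}|J_j^-|\mathcal V^-dX
+|J_j^+|\mathcal V^+|dY|,\qquad 1\le\mathcal V^\pm\le1+E .
\]
With the substitution in the proof of Proposition \ref{weak}, the
integrands are
\begin{gather*}
J_0^-=2c(\dot x+c\dot t)t_X,\qquad J_1^-=2c(\dot x+c\dot t)\sigma_X,\qquad
J_2^-=2c\,\dot\n\,\sigma_X,\\
(J_3^-,J_4^-,J_5^-)=\partial_\theta(2cZ_X)
+c\,\dot t\,(2\g\cdot\n_X,\ k_X\g,\ 0),
\end{gather*}
where vectors are measured in the $\ell^1$ norm. The terms $J_j^+$ have $Y$
in place of $X$, and $\dot x-c\dot t$ in place of $\dot x+c\dot t$. Let
$\mathcal M$ be the same sum with all $\kappa_j$ and $\mathcal V^\pm$
replaced by $1$. We claim that
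\begin{equation}\label{equiv}
C^{-1}\mathcal M\le\N_1\le C(1+E)^2\mathcal M .
\end{equation}

The first inequality is immediate. For the second, note that
$a\sigma_X\le C\sum_j|J_j^-|+C|\dot t|\sigma_X$, and similarly for $b$.
The terms $J_0^\pm$ give $\int_{\Lambda_\tau}|\dot t|\,dx\le C\mathcal M$.
By \eqref{push} it remains to show that $|\dot t|\le C(1+E)\mathcal M$ on
$\Lambda_\tau$.

Let $m_*$ be the maximum of $|\dot t|$ on a compact arc along which $x$
increases by at least $1$. The minimum on that arc is at most
$C\mathcal M$. We have
$|\dot t_X|\le C(|J_2^-|+|J_3^-|+|\dot t||\n_X|)$, and the symmetric bound
for $\dot t_Y$. Integrating $d\dot t$ along the arc gives
\[
m_*\le C\mathcal M+C\int_{\rm arc}|\dot t|(|\bR|+|\bS|)\,dx
\le C\mathcal M+C\sqrt{m_*\mathcal ME}.
\]
Thus $m_*\le C(1+E)\mathcal M$, which proves \eqref{equiv}.

The piecewise regular paths of \cite{CCS} are smooth in $(X,Y,\theta)$
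except at finitely many $\theta$, so Theorem \ref{tangent} applies to them.
By \eqref{equiv}, their length estimate \cite[Theorem 4.1]{CCS} holds with
the constant of Corollary \ref{cor}. Theorem \ref{old2} is deduced from
that estimate in \cite[Section 5]{CCS} by taking infima and limits, which
do not change the constant. \qed

\section{Construction of the geodesic distance}

\begin{Definition}\label{defd}
Let $u^\theta$ be the states of a path at time $0$. The path {\bf joins}
$u^0$ to $u^1$, and its {\bf length} is $\int_0^1\N_p(0)\,d\theta$. A
{\bf chain} is a finite sequence of paths, each starting at the state where
the previous one ends. We set
\[
d_p(u,\hat u)=\min\big\{1,\ \inf\{\text{total length of a chain from $u$
to $\hat u$}\}\big\}.
\]
\end{Definition}

The integrand is measurable, because $\min\{Y:t^\theta(X,Y)\ge0\}$ and its
horizontal analogue are lower semicontinuous. Clearly $d_p$ is symmetric,
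vanishes on the diagonal and satisfies the triangle inequality. The next
lemma shows that it separates states and that short chains have controlled
energy. We write $\mu=\mu_-+\mu_+$.

\begin{Lemma}\label{obs}
For a path of finite length $L$ and every $\theta$,
\begin{equation}\label{obs1}
\|\n^1-\n^0\|_{L^p}\le CL,\qquad
\Big|\sqrt{1+\E(u^\theta)}-\sqrt{1+\E(u^0)}\Big|\le CL .
\end{equation}
If its energy is at most $E$ and $\varphi\in C_c^\infty(\R)$, then
\begin{equation}\label{obs2}
\Big|\int\varphi\,d(\mu^1-\mu^0)\Big|\le C\sqrt{1+E}\,\|\varphi\|_{C^1}L,
\qquad\Big|\int\varphi\,d(\beta^1-\beta^0)\Big|\le C_{\varphi,E}L,
\end{equation}
where $\beta$ is either $\bv\,dx$ or $(\mu_--\mu_+)/c$.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Each quantity to be estimated has the form
$I(\theta)=\int_{\Lambda_0}U\,dX+W|dY|$. The following table lists $U$ and
$W$, where $\varphi=\varphi(x)$ is vector valued in the first row. The last
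column follows from \eqref{xeq} and \eqref{div}.
\[
\begin{array}{c|c|c|c}
I&U&W&U_Y+W_X\\ \hline
\int\varphi\cdot\n\,dx&(\varphi\cdot\n)x_X&-(\varphi\cdot\n)x_Y&
c\,\varphi\cdot(t_X\n_Y+t_Y\n_X)\\
\frac12\int\varphi\,d\mu&\varphi ck_X&\varphi ck_Y&c^2\varphi'(t_Xk_Y-t_Yk_X)\\
\int\frac{\varphi}{2c}\,d(\mu_--\mu_+)&\varphi k_X&-\varphi k_Y&
-c\varphi'(t_Xk_Y+t_Yk_X)\\
\int\varphi\bv\,dx&\varphi c\n_X&\varphi c\n_Y&
c^2\varphi'(t_X\n_Y-t_Y\n_X)+2c\varphi\mathbf F
\end{array}
\]
On $\K$ we have $2|\n_X||\n_Y|\le t_Xk_Y+t_Yk_X$, so
$|\mathbf F|\le C(t_Xk_Y+t_Yk_X)$. Thus in each row
$|U_Y+W_X|\le Gt_Y+Ht_X$, where $G$ is respectively
\[
C|\varphi||\n_X|,\qquad C|\varphi'|k_X,\qquad C|\varphi'|k_X,\qquad
C(|\varphi|+|\varphi'|)\sigma_X,
\]
and $H$ is the same expression with $Y$ in place of $X$. We claim that
\begin{equation}\label{var}
\begin{gathered}
|I(\theta_2)-I(\theta_1)|\le\int_{\theta_1}^{\theta_2}D(\theta,0)\,d\theta,\\
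D(\theta,\tau)=\Big|\int_{\Lambda_\tau}\dot U\,dX+\dot W|dY|\Big|
+\int_{\Lambda_\tau}|\dot t|\,(G\,dX+H|dY|).
\end{gathered}
\end{equation}

The curve $\Lambda_0$ need not be differentiable in $\theta$, so we average
in time. Let $\chi\ge0$ be smooth, with integral $1$ and support in
$(-\epsilon,0)$. By \eqref{coarea}, the average against $\chi$ of
$\int_{\Lambda_\tau}U\,dX+W|dY|$ is
\[
I_\chi=\iint\chi(t)(Ut_Y+Wt_X)\,dX\,dY .
\]
The integrands are supported in one compact set, since the argument in (a)
is locally uniform in $\theta$. We use
$\partial_\theta(\chi(t)t_Y)=\partial_Y(\chi(t)\dot t)$ and the analogous
identity in $X$, and integrate by parts. This gives
\[
\dot I_\chi=\iint\chi(t)\big[\dot Ut_Y+\dot Wt_X-\dot t\,(U_Y+W_X)\big]dX\,dY,
\]
so $|\dot I_\chi|\le\int\chi(\tau)D(\theta,\tau)\,d\tau$. By (b), all the
line integrals involved are left continuous in $\tau$. They are also
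uniformly bounded. Integrating in $\theta$ and letting $\epsilon\to0$
proves \eqref{var}.

{\bf Step 2.} In the first row, integration by parts along $\Lambda_0$
gives
\[
\int_{\Lambda_0}\dot U\,dX+\dot W|dY|
=\int_{\Lambda_0}\varphi\cdot(\dot\n\,dx-\dot x\,d\n).
\]
Since $p\le2$, we have $(1+|\bR|+|\bS|)^p\le3(1+|\bR|^2+|\bS|^2)$. With
$p'$ the conjugate exponent, it follows that
\[
D(\theta,0)\le C\int|\varphi||V|(1+|\bR|+|\bS|)\,dx
\le C\|\varphi\|_{L^{p'}}\N_p(0).
\]
The first bound in \eqref{obs1} follows by duality.

{\bf Step 3.} Differentiating $t_Xk_X=|\n_X|^2$ in $\theta$ gives
\[
\sigma_X\dot k_X=k_X(\dot k_X-\dot t_X)+2\n_X\cdot\dot\n_X,
\qquad\text{so}\qquad|\dot k_X|\le Ca\sqrt{k_X\sigma_X}.
\]
In the second row we therefore have
$|\dot U|+|\dot t|G\le C\|\varphi\|_{C^1}\,a\,(k_X/\sigma_X)^{1/2}\sigma_X$,
and the symmetric bound. Since $p'\ge2$ and $k_X\le\sigma_X$, H\"older's
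inequality and \eqref{en} give
\[
D(\theta,0)\le C\|\varphi\|_{C^1}\sqrt{1+\E(u^\theta)}\;\N_p(0).
\]
This proves the first bound in \eqref{obs2}. Now let $\varphi\uparrow1$ in
\eqref{var}. We find that $\E(u^\theta)$ is absolutely continuous, with
$|\dot\E|\le C\sqrt{1+\E}\,\N_p(0)$. This completes \eqref{obs1}.

In the last two rows,
\[
D(\theta,0)\le C\int_{\Lambda_0}(|\varphi|+|\varphi'|)
(a\sigma_XdX+b\sigma_Y|dY|)\le C_{\varphi,E}\,\N_p(0),
\]
which completes \eqref{obs2}.
\end{proof}

We now compare $d_p$ with familiar distances.

\begin{Proposition}[Comparison with the $L^p$ and Kantorovich--Rubinstein
metrics]\label{low}
The function $d_p$ is a metric. For states of energy at most $E$,
\begin{gather*}
\min\{1,\|\n-\hat\n\|_{L^p}\}\le C\,d_p(u,\hat u),\\
\sup_{\|\varphi\|_{C^1}\le1}\Big|\int\varphi\,d(\mu-\hat\mu)\Big|
\le C(1+E)\,d_p(u,\hat u).
\end{gather*}
\end{Proposition}

\begin{proof}
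Both bounds are trivial if $d_p=1$. By \eqref{obs1}, every chain of length
less than $1$ that starts at $u$ satisfies
\begin{equation}\label{chainE}
1+\E\le C(1+E)\quad\text{along the chain.}
\end{equation}
Summing \eqref{obs1} and \eqref{obs2} along such chains gives the bounds.
If $d_p(u,\hat u)=0$, it also shows that the two states have the same $\n$,
$\bv$, $\mu_-+\mu_+$ and $(\mu_--\mu_+)/c$. Hence $u=\hat u$.
\end{proof}

\begin{Proposition}[Comparison with the Sobolev metric]\label{up}
Regular states of energy at most $E$ satisfy
$d_p(u,\hat u)\le C(1+E)^{1/p}\delta_p(u,\hat u)$.
\end{Proposition}

\begin{proof}
Put $\h=\hat\n-\n$ and $\mathbf w=\hat\bv-\bv$. Since $d_p\le1$, we may
assume that $\delta_p$ is small. Then $\n+\theta\h$ lies in a fixed tubular
neighborhood of $M$, on which the nearest point projection $\pi$ is smooth.
Define
\[
\n^\theta=\pi(\n+\theta\h),\qquad
\bv^\theta=D\pi(\n+\theta\h)(\bv+\theta\mathbf w).
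\]
Let $\rho=|\n_x|+|\hat\n_x|+|\bv|+|\hat\bv|$, so that
$\|\rho\|_{L^2}^2\le CE$. The functions $\bR^\theta,\bS^\theta$ and their
first two $\theta$-derivatives are bounded by $C\rho$. So the data of
Remark \ref{labels} with $\omega=1+\rho^2$ are $C^1$ in $\theta$ with
values in $L^\infty$. By Lemma \ref{cauchy} they generate a path from $u$
to $\hat u$.

On $\Lambda_0$ we have $\dot x=\dot t=0$,
$\sigma_XdX=(1+|\bR^\theta|^2)\,dx/(2c)$, and
\[
a\le C|\h|+\frac{C|\dot\bR|}{(1+|\bR^\theta|^2)^{1/2}},\qquad
|\dot\bR|\le C(|\h|\rho+|\h_x|+|\mathbf w|).
\]
Since $H^1$ embeds in $L^q$ for $2\le q\le\infty$, H\"older's inequality
gives $\|\dot\bR\|_{L^p}+\|\dot\bR\|_{L^2}\le C(1+E)^{1/2}\delta_p$.
Therefore
\[
\int_{\Lambda_0}a^p\sigma_X\,dX
\le C\int|\h|^p(1+\rho^2)\,dx+C\|\dot\bR\|_{L^p}^p
+C\|\dot\bR\|_{L^2}^p\|\rho\|_{L^2}^{2-p}\le C(1+E)\delta_p^p .
\]
The term containing $b$ is estimated in the same way.
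\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We may assume $d_p(u,\hat u)<1$. Take a chain of length $L<1$ from $u$
to $\hat u$, fix $|\tau|\le T$, and replace $t$ by $t-\tau$ in all its
sheets. By Lemma \ref{flow}, the result is a chain from $\Phi_\tau u$ to
$\Phi_\tau\hat u$. By \eqref{chainE} and Theorem \ref{tangent}, its length
is at most $e^{C\Theta}L$. Taking the infimum gives \eqref{lip}.

(ii) By (i) and the two propositions,
\[
\min\{1,\|\n(t)-\hat\n(t)\|_{L^2}\}\le e^{C\Theta}\delta_2 .
\]
This is \eqref{L2} if $e^{C\Theta}\delta_2<1$. Otherwise use
$\|\n(t)-\hat\n(t)\|_{L^2}\le\delta_2+2T\sqrt E
\le(1+2T\sqrt E\,e^{C\Theta})\delta_2$ and enlarge $C$.

Convergence in $\delta_2$ implies convergence in $d_2$ by Proposition
\ref{up}. Conversely, let $d_2(u_j,u)\to0$ with all states regular. By
Lemma \ref{obs}, $\E(u_j)\to\E(u)$, $\bv_j\rightharpoonup\bv$ in $L^2$, and
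$\n_j-\n\to0$ in $L^2$. The energy bound then gives $\n_j\to\n$ uniformly
and $(\bR_j,\bS_j)\rightharpoonup(\bR,\bS)$ in $L^2$. The norms of these
pairs converge, so they converge strongly. Hence $\delta_2(u_j,u)\to0$.
\end{proof}

\section{Optimality of the Lipschitz constant}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf Step 1. An unstable equilibrium.} Let $\vartheta(x)$ solve
$\bar c\,\vartheta'=1$, $\vartheta(0)=0$, where
$\bar c^{\,2}=\alpha+(\gamma-\alpha)\cos^2\vartheta$. By \eqref{vw},
$\bar\n=(\cos\vartheta,\sin\vartheta,0)$ is a static solution of
\eqref{lc}. It is periodic in $x$. Since $\bar n_3=0$, the linearization of
the third equation at $\bar\n$ is
\[
f_{tt}=\mathcal Lf:=(\bar c^{\,2}f_x)_x+(2-\alpha/\bar c^{\,2})f .
\]
Because $\zeta_2=\zeta_3$, the second equation of \eqref{lc} says that
$\mathcal L\sin\vartheta=0$.

Consider $\mathcal L$ on functions with the period of $\bar\n$. By
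Sturm--Liouville theory, its largest eigenvalue is simple and has a
positive eigenfunction $\phi$. Since $\sin\vartheta$ changes sign, that
eigenvalue equals $\nu^2$ for some $\nu>0$. This is the classical Jacobi
field argument for the instability of a closed geodesic.

{\bf Step 2. Truncation.} For $s\ge1$, let $L=c_1s+2$. Choose a smooth
$\vartheta_s$ that equals $\vartheta$ on $[-L,L]$, takes values in
$2\pi\mathbb Z$ for $|x|\ge L+1$, and satisfies $|\vartheta_s'|\le C$.
Choose $\chi\in C_c^\infty(-L-1,L+1)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-L,L]$. For $|\epsilon|\le1$, the data
\[
\n=(\cos\vartheta_s,\sin\vartheta_s,0),\qquad
\bv=\epsilon\chi\phi\,\mathbf e_3
\]
have energy at most $C_1s$, with $C_1=C_1(\alpha,\gamma)$. Let
$\n^\epsilon$ be the corresponding solutions.

Construct their sheets by Remark \ref{labels} with $\omega=1$. They solve a
semilinear wave equation with smooth data on $X+Y=0$, and their first
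derivatives are locally bounded. By the usual persistence of regularity,
they are smooth in $(X,Y,\epsilon)$. For $\epsilon=0$, local uniqueness
shows that on $[-L,L]^2$ the sheet represents $\bar\n$ in its
characteristic coordinates. So $(t,x)$ maps this square diffeomorphically
onto a neighborhood of
\[
\Omega=\{0\le t\le s,\ |x|\le1+c_1(s-t)\}.
\]
This remains true for small $\epsilon$. Hence $\n^\epsilon$ is smooth in
$(t,x,\epsilon)$ on $\Omega$ and solves \eqref{lc} classically there.

The function $f=\partial_\epsilon n_3^\epsilon|_{\epsilon=0}$ solves
$f_{tt}=\mathcal Lf$ with data $(0,\phi)$. By finite speed of propagation,
$f=\nu^{-1}\sinh(\nu t)\phi$ on $\Omega$. For all sufficiently small
$\epsilon>0$ we conclude that
\begin{equation}\label{grow}
|\n^\epsilon(s,x)-\n^0(s,x)|\ge C^{-1}\epsilon\,e^{\nu s},\qquad|x|\le1 .
\end{equation}

{\bf Step 3. Scaling.} Take $K_0\ge C_1$, $s=\sqrt{ET/C_1}$ and
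$\lambda=s/T\le s$. By \eqref{boost}, $\n^0(\lambda t,\lambda x)$ and
$\n^\epsilon(\lambda t,\lambda x)$ are again solutions given by the flow.
Call their data $u$ and $\hat u$. Their energy is at most
$\lambda C_1s=E$. For $1\le p\le2$, the form of the data and \eqref{grow}
give
\[
\delta_p(u,\hat u)\le C\epsilon\,(s+\sqrt{\lambda s})\le C\epsilon s,\qquad
\|\n(T)-\hat\n(T)\|_{L^p}\ge\frac{\epsilon\,e^{\nu s}}{Cs}.
\]
Take $\epsilon$ so small that $\epsilon e^{\nu s}\le1$. Since
$1+E\le2C_1s^2$, Propositions \ref{up} and \ref{low} give
\[
d_p(u,\hat u)\le C\epsilon s^3,\qquad
d_p(\Phi_Tu,\Phi_T\hat u)\ge\frac{\epsilon\,e^{\nu s}}{Cs}.
\]
Both ratios are at least $e^{\nu s}/(Cs^4)$. This exceeds $e^{\nu s/2}$ if
$K_0$ is large, so the theorem holds with $\nu_0=\nu/(2\sqrt{C_1})$.
\end{proof}

\appendix
\section{The proof of Lemma \ref{cauchy}}\label{app}

Extend $\g$, and the nearest point projection $\pi$ from a tubular
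neighborhood of $M$, to smooth maps on $\R^m$ with bounded derivatives and
with $\g$ bounded. Put $\II=D^2\pi$; on tangent vectors this is the second
fundamental form. It suffices to work on a rectangle whose upper left and
lower right corners lie on $\Lambda$, since such rectangles exhaust the
plane. We treat its part $\Omega$ on or above $\Lambda$. The part below is
symmetric.

\paragraph{Step 1.} For $P\in\Omega$, let $\Delta(P)$ be the set of points
of $\Omega$ below and to the left of $P$. The function with zero Cauchy
data on $\Lambda$ and mixed derivative $F$ is
$\mathcal IF(P)=\iint_{\Delta(P)}F$. Use the norm
$\|F\|_\kappa=\operatorname*{ess\,sup}_\Omega e^{-\kappa(X+Y)}|F|$ with
$\kappa\ge1$. Then $\mathcal IF$ and its first derivatives have norm at
most $\|F\|_\kappa/\kappa$. Taking $\kappa$ large has two consequences.

First, a function with zero Cauchy data that satisfies
\begin{equation}\label{uniq}
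|f_{XY}|\le \mathrm{const}\cdot(|f|+|f_X|+|f_Y|)
\end{equation}
on $\Omega_r=\Omega\cap\{X+Y\le r\}$ vanishes on $\Omega_r$. This proves
the uniqueness assertions.

Second, multiply the right side of \eqref{Z} by a smooth compactly
supported function of $(Z_X,Z_Y)$, equal to $1$ when
$|Z_X|,|Z_Y|\le N+1$. With $Z=Z^*+\mathcal IF$, the truncated equation is a
fixed point problem for a contraction in $F$. The contraction is a $C^1$
function of $(F,Z^*)$, so its fixed point is a $C^1$ function of $Z^*$. We
choose
\[
N\ge e^{C_*m_0}\operatorname*{ess\,sup}(\sigma_X^*+\sigma_Y^*),\qquad
m_0=\frac{c_1}{c_0}\int_{\Lambda\cap\Omega}\sigma^*_X\,dX+\sigma^*_Y|dY|,
\]
with the supremum taken over the rectangle. One $N$ serves for a compact
range of parameters.

\paragraph{Step 2.} It remains to show that, for every $r$, the solution of
the truncated equation satisfies
\begin{equation}\label{boot}
\n\in M,\qquad Z_X,Z_Y\in\K,\qquad\sigma_X,\sigma_Y\le N
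\qquad\text{a.e.\ on }\Omega_r .
\end{equation}
This is trivial when $\Omega_r$ is empty. Suppose it holds for some $r$.
Since $Z_{XY}$ is bounded, there is $\epsilon>0$, independent of $r$, such
that on $\Omega_{r+\epsilon}$ we have $|Z_X|,|Z_Y|\le N+1$ and $\n$ stays
in the tubular neighborhood. Thus \eqref{Z} holds on $\Omega_{r+\epsilon}$.
We verify the three parts of \eqref{boot} there.

Let $f=\n-\pi(\n)$. It has zero Cauchy data, and
\[
f_{XY}=(I-D\pi(\n))\n_{XY}-D^2\pi(\n)(\n_X,\n_Y).
\]
After inserting \eqref{Z}, the right side is a smooth function of
$(\n,Z_X,Z_Y)$. It vanishes when $\n\in M$ and $\n_X,\n_Y$ are tangent. The
triple $(\pi(\n),D\pi(\n)\n_X,D\pi(\n)\n_Y)$ has these properties, and it
differs from $(\n,\n_X,\n_Y)$ by $(f,f_X,f_Y)$. So \eqref{uniq} holds and
$\n\in M$.

Since $\II$ is normal to $M$, \eqref{Z} now gives
\[
\partial_Y\langle Z_X,Z_X\rangle=-2(\g\cdot\n_Y)\langle Z_X,Z_X\rangle .
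\]
Thus $\langle Z_X,Z_X\rangle=0$. For a.e.\ $X$, the vector $Z_X$ solves a
homogeneous linear equation in $Y$, so it never vanishes. By continuity in
$Y$ it stays in $\K$. The same argument applies to $Z_Y$.

Finally, integrate $(c\sigma_X)_Y+(c\sigma_Y)_X=0$ over $\Delta(P)$. This
shows that $\sigma$ increases by at most $m_0$ along each straight side of
$\Delta(P)$. By \eqref{har}, $\sigma_X,\sigma_Y\le N$ at $P$. So
\eqref{boot} holds for $r+\epsilon$, and after finitely many steps it holds
on all of $\Omega$. In particular the truncation is inactive. \qed

\begin{thebibliography}{99}
\bibitem{BC} A. Bressan and G. Chen, Lipschitz metrics for a class of
nonlinear wave equations, \emph{Arch. Ration. Mech. Anal.} 226 (2017),
1303--1343.
\bibitem{BCZ} A. Bressan, G. Chen and Q. Zhang, Unique conservative
solutions to a variational wave equation, \emph{Arch. Ration. Mech. Anal.}
217 (2015), 1069--1101.
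\bibitem{BZ} A. Bressan and Y. Zheng, Conservative solutions to a nonlinear
variational wave equation, \emph{Comm. Math. Phys.} 266 (2006), 471--497.
\bibitem{CCD} H. Cai, G. Chen and Y. Du, Uniqueness and regularity of
conservative solution to a wave system modeling nematic liquid crystal,
\emph{J. Math. Pures Appl.} 117 (2018), 185--220.
\bibitem{CCS0} H. Cai, G. Chen and Y. Shen, A Finsler type Lipschitz
optimal transport metric for a quasilinear wave equation, arXiv:2007.15201.
\bibitem{CCS} H. Cai, G. Chen and Y. Shen, Lipschitz optimal transport
metric for a wave system modeling nematic liquid crystals,
arXiv:2304.11535.
\bibitem{CHS} G. Chen, Y. Hu and Y. Shen, Structurally stable singularities
and Lipschitz stable optimal transport metrics for the compressible Euler
equations, arXiv:2609.13943.
\bibitem{CZZ} G. Chen, P. Zhang and Y. Zheng, Energy conservative solutions
to a nonlinear wave system of nematic liquid crystals, \emph{Commun. Pure
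Appl. Anal.} 12 (2013), 1445--1468.
\bibitem{GHZ} R. Glassey, J. Hunter and Y. Zheng, Singularities of a
variational wave equation, \emph{J. Differential Equations} 129 (1996),
49--78.
\bibitem{HR} H. Holden and X. Raynaud, Global semigroup of conservative
solutions of the nonlinear variational wave equation, \emph{Arch. Ration.
Mech. Anal.} 201 (2011), 871--964.
\bibitem{LMS} M. Liero, A. Mielke and G. Savar\'e, Optimal
entropy-transport problems and a new Hellinger--Kantorovich distance
between positive measures, \emph{Invent. Math.} 211 (2018), 969--1117.
\bibitem{MTT} R. Metsaev, C. Thorn and A. Tseytlin, Light-cone superstring
in AdS space-time, arXiv:hep-th/0009171.
\bibitem{ZZ10} P. Zhang and Y. Zheng, Conservative solutions to a system of
variational wave equations of nematic liquid crystals, \emph{Arch. Ration.
Mech. Anal.} 195 (2010), 701--727.
\bibitem{ZZ12} P. Zhang and Y. Zheng, Energy conservative solutions to a
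one-dimensional full variational wave system, \emph{Comm. Pure Appl. Math.}
65 (2012), 683--726.
\end{thebibliography}

\end{document}
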